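\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The handlebody group and the boundary element]{The Johnson--Morita theory for the handlebody group via the boundary element}
\author{Claude}
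\date{Autonomous unpublished manuscript}


\begin{abstract}
Habiro and Massuyeau filtered the handlebody group, embedded the associated graded into a Lie algebra of special derivations, and described this Lie algebra by oriented trees with beads. They deduced that, in genus at least three, the lower central quotients of the twist group have infinite rank. We give short proofs of these results. The Lie bracket of trees is derived from a uniqueness principle: a Fox pairing is determined by its values against the boundary element. The infiniteness is obtained by pushing a disk, without any diagram, and it holds in genus two as well.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Habiro and Massuyeau \cite{HM24} have carried the theory of Johnson homomorphisms over from surfaces to handlebodies. The purpose of this paper is to prove their main results by simpler means.

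\subsection{The Johnson--Morita theory for the handlebody group}

Let $V$ be a handlebody of genus $g\geq 1$, let $\mathbb{D}\subset\partial V$ be a disk, and set $\Sigma:=\partial V\setminus\operatorname{int}(\mathbb{D})$. The \emph{handlebody group} $\cH$ is the mapping class group of $V$ rel $\mathbb{D}$. With a base point $\star\in\partial\Sigma$, put
$$
\pi:=\pi_1(\Sigma,\star),\qquad F:=\pi_1(V,\star),\qquad \A:=\ker(\pi\to F),\qquad \bA:=\A/[\A,\A].
$$
The group $\cH$ acts faithfully on $\pi$, preserving $\A$ and fixing $\zeta:=[\partial\Sigma]\in\A$. The kernel $\cT$ of its action on $F$ is the \emph{twist group}.

The graded object attached to the series $\pi\geq\Gamma_1\A\geq\Gamma_2\A\geq\cdots$ consists of the group $F$ acting on the free Lie ring $\Lie(\bA)$, and is denoted by $F\ltimes\Lie(\bA)$. Its derivations of positive degree that kill the class of $\zeta$ are called \emph{special}. They form a graded Lie algebra $\Der_+^\zeta(F\ltimes\Lie(\bA))$, see \S\ref{subsec:der}. The theory of \cite{HM24} rests on the next two theorems.

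\begin{theorem}[see Theorems \ref{th:kernels} and \ref{th:tau}]\label{main1}
For every $k\geq1$, the actions of $\cH$ on $\pi/\Gamma_k\A$ and on $\A/\Gamma_{k+1}\A$ have the same kernel $\cH_k$. We have $\cH_1=\cT$, $[\cH_k,\cH_l]\subset\cH_{k+l}$ and $\bigcap_k\cH_k=\{1\}$. The Johnson homomorphisms form an embedding of graded Lie algebras
$$
\bigoplus_{k\geq1}\cH_k/\cH_{k+1}\longrightarrow\Der_+^\zeta\big(F\ltimes\Lie(\bA)\big).
$$
In particular, $\cT$ is residually torsion-free nilpotent.
\end{theorem}

Let $\cD$ be the space of oriented trees with leaves colored by $\bA^\Q:=\bA\ot\Q$ and beads colored by $\Q[F]$, see \S\ref{subsec:trees}.

\begin{theorem}[see Theorems \ref{th:iso} and \ref{th:bracket}]\label{main2}
The graded Lie $\Q$-algebra $\Der_+^\zeta(F\ltimes\Lie(\bA^\Q))$ is isomorphic to $\cD$. The bracket of two trees is computed by branching leaves to leaves and grafting leaves to beads, through the operations $\Psi$ and $\Theta$ that come from the homotopy intersection form of $\Sigma$.
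\end{theorem}

Their main application is the following. It is proved in \cite[\S10.2]{HM24} for $g\geq3$, and the case $g=2$ is suggested there as likely.

\begin{theorem}[see Theorem \ref{th:infinite}]\label{main3}
Let $g\geq2$. The twist group contains a free group $\cL$ of countably infinite rank whose graded Lie ring $\bigoplus_k\Gamma_k\cL/\Gamma_{k+1}\cL$ embeds into both $\bigoplus_k\Gamma_k\cT/\Gamma_{k+1}\cT$ and $\bigoplus_k\cH_k/\cH_{k+1}$. Hence $\Gamma_k\cT/\Gamma_{k+1}\cT$ and $\cH_k/\cH_{k+1}$ have infinite rank for all $k\geq1$.
\end{theorem}

\subsection{The simplifications}

The only earlier proofs known to us are those of \cite{HM24}.

For Theorem \ref{main1}, it is shown there, by constructing equivariant Hall sets, that $\Lie(\bA)$ is a free $\Z[F]$-module. We observe in Section \ref{sec:filtration} that it is enough to embed it into a free module, which the tensor algebra provides.

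The bracket formula of Theorem \ref{main2} is the hardest step of \cite{HM24}. It is obtained by comparing two long expansions, with the help of identities for $\Psi$ and $\Theta$ that go back to the quasi-Jacobi identity of the intersection double bracket. None of these identities is used here. Instead, we work in the graded algebra $U=\Q\langle a_i,x_i^{\pm1}\rangle$ associated with $\Q[\pi]$, and write the class $z$ of $\zeta$ as
$$
z=\sum_{j=1}^{2g}r_jl_j,
$$
where $(r_j)$ is a right basis and $(l_j)$ is a left basis of the augmentation ideal. Consequently, there is exactly one Fox pairing $\rho$ such that $\rho(y,z)=y$ for all $y$. In Section \ref{sec:duality}, uniqueness alone shows that $\rho$ is skew-symmetric, that it is preserved by all special derivations, and that it is the leading term of the homotopy intersection form. In Section \ref{sec:trees}, the bracket formula is read off from these three facts.

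Theorem \ref{main3} is deduced in \cite{HM24} from Theorem \ref{main2} and from computations on disk twists. In Section \ref{sec:applications}, it comes directly from pushing $\mathbb{D}$ around $\partial V$.

\subsection{Relation with earlier work}

The formalism of Section \ref{sec:filtration} is that of \cite{HM18}, where the second half of Theorem \ref{th:kernels} is also found. The first half follows the strategy of \cite{HM24}, with the shortcut mentioned above. Fox pairings, and the idea of recovering the intersection form from the boundary element, are due to Massuyeau and Turaev \cite{MT13}. The related principle that a moment map determines a Poisson bracket appears in the work of Naef \cite{Naef}. Viewing trees as values of a universal invariant form, and using the Euler derivation, go back to Drinfeld \cite{Drinfeld} and Kontsevich \cite{Kontsevich}. In the absence of beads, the linear algebra of Theorem \ref{th:iso} is classical, see \cite{HP}. Finally, Section \ref{sec:applications} combines Birman's pushing maps \cite{Birman} with a classical argument on inner automorphisms, for which we refer to \cite{Darne}. The case $k=1$ of the last claim of Theorem \ref{main3} is due to McCullough \cite{McCullough}.

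We do not use any result of \cite{HM24} or \cite{HM18}. Besides textbook facts on free groups and surfaces, we only quote two basic properties of Turaev's form, stated in \S\ref{subsec:intersection}.

\medskip
\noindent\textbf{Conventions.} They agree with those of \cite{HM24}. Thus $[u,v]=uvu^{-1}v^{-1}$ and ${}^uv=uvu^{-1}$ in a group $G$, and $G=\Gamma_1G\geq\Gamma_2G\geq\cdots$ is the lower central series. A finite sum of tensors may be abbreviated to $t=t^\ell\ot t^r$.

\section{The Johnson filtration for the handlebody group}\label{sec:filtration}

In this section, we set up the algebra $U$ and prove Theorem \ref{main1}.

\subsection{The graded algebra}

We need the following facts about a free group $G$ \cite[Chapter 5]{MKS}. The intersection of the $\Gamma_kG$ is trivial. The ring $\bigoplus_k\Gamma_kG/\Gamma_{k+1}G$ is the free Lie ring on $G/[G,G]$, and it embeds into the tensor ring. If $G$ is not abelian, this Lie ring has trivial center, so that
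\begin{equation}\label{eq:center}
\text{an element of $G$ which is central modulo $\Gamma_{k+1}G$ lies in $\Gamma_kG$.}
\end{equation}

Choose a basis of $\pi$ made of meridians $\alpha_1,\dots,\alpha_g$ and parallels $\beta_1,\dots,\beta_g$, with
$$
\zeta=[\alpha_g,\beta_g^{-1}]\cdots[\alpha_1,\beta_1^{-1}].
$$
The images $x_i$ of the $\beta_i$ form a basis of $F$. The group $\A$ is free on the conjugates of the $\alpha_i$ by the elements of $\langle\beta_1,\dots,\beta_g\rangle$. So $\bA$ is a free $\Z[F]$-module on the classes $a_i$ of the $\alpha_i$, and the class of $\zeta$ is
$$
z=\sum_{i=1}^g(1-x_i^{-1})\cdot a_i .
$$
For $u\in\Gamma_k\A$, we write $[u]_k$ for its class in $\Lie_k(\bA)$.

Let $U:=\Q\langle a_1,\dots,a_g,x_1^{\pm1},\dots,x_g^{\pm1}\rangle$ be the free product of $\Q[F]$ with the free algebra on the $a_i$, graded by $|a_i|=1$ and $|x_i|=0$. Identifying ${}^fa_i$ with $fa_if^{-1}$ for $f\in F$, we have $U_n=(\bA^\Q)^{\ot n}\ot\Q[F]$. In particular, $U$ contains
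$$
L:=\Lie(\bA^\Q).
$$
The algebra $U$ acts on $L$ by $f\cdot w={}^fw$ and $u\cdot w=[u,w]$, for $f\in F$ and $u,w\in L$.

Let $J:=\ker(\Q[\pi]\to\Q[F])$, which is the ideal generated by the $\alpha_i-1$. The substitutions $\alpha_i\leftrightarrow1+a_i$ and $\beta_i\leftrightarrow x_i$ give inverse isomorphisms between $\Q[\pi]/J^n$ and $U/U_{\geq n}$. Hence $U=\bigoplus_nJ^n/J^{n+1}$. We will use twice the ring identity
\begin{equation}\label{eq:comm}
uvu^{-1}v^{-1}-1=\big((u-1)(v-1)-(v-1)(u-1)\big)u^{-1}v^{-1}.
\end{equation}
Here it shows that, for $u\in\Gamma_k\A$, the element $u-1$ lies in $J^k$ and has class $[u]_k\in U_k$. Since $\Lie(\bA)$ embeds into $U$, we obtain
\begin{equation}\label{eq:dim}
\Gamma_k\A=\{u\in\pi: u-1\in J^k\}\qquad(k\geq1).
\end{equation}

Let $I$ be the kernel of the algebra map $\varepsilon:U\to\Q$ with $\varepsilon(a_i)=0$ and $\varepsilon(x_i)=1$. For a left $U$-module $M$, the $U$-linear maps $I\to M$ correspond to the algebra maps $U\to\left(\begin{smallmatrix}U&M\\0&\Q\end{smallmatrix}\right)$ with diagonal $(\mathrm{id},\varepsilon)$, and the latter can be prescribed freely on the generators. Thus, as in Fox calculus, \emph{the elements $a_i$ and $x_i-1$ form a basis of $I$ as a left $U$-module}. By symmetry, they also form a right basis.

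\subsection{Derivations}\label{subsec:der}

A \emph{derivation} of degree $k\geq1$ of $F\ltimes L$ is a pair $(d_0,d_+)$, where $d_0:F\to L_k$ is a $1$-cocycle, $d_+$ is a derivation of $L$ of degree $k$, and
\begin{equation}\label{eq:defect}
d_+({}^fw)={}^fd_+(w)+[d_0(f),{}^fw]\qquad(f\in F,\ w\in L).
\end{equation}
It is \emph{special} if $d_+(z)=0$. The Lie bracket is defined by $[d,e]_+=[d_+,e_+]$ and
$$
[d,e]_0(f)=d_+e_0(f)-e_+d_0(f)-[d_0(f),e_0(f)].
$$
The derivations of $F\ltimes\Lie(\bA)$ are those taking integral values.

\begin{lemma}\label{lem:der}
The derivations of degree $k$ of $F\ltimes L$ correspond bijectively
\begin{enumerate}
\item[(a)] to the algebra derivations $d$ of $U$ with $d(x_i)\in L_kx_i$ and $d(a_i)\in L_{k+1}$, via $d(f)=d_0(f)f$ and $d|_L=d_+$;
\item[(b)] to the $U$-linear maps $\hat d:I\to L$ of degree $k$, via $\hat d(f-1)=d_0(f)$ and $\hat d|_L=d_+$.
\end{enumerate}
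In (a), the bracket is the commutator. In (b), it is $\widehat{[d,e]}=d\circ\hat e-\hat e\circ d$.
\end{lemma}

\begin{proof}
A pair $(d_0,d_+)$ is determined by the $2g$ values $d_0(x_i)$ and $d_+(a_i)$, and these values can be prescribed freely for $d$ and for $\hat d$. So it suffices to see that $d$ and $\hat d$ give rise to derivations of $F\ltimes L$. For $d$, this is the Leibniz rule. For $\hat d$, apply it to the identities
$$
ff'-1=(f-1)+f(f'-1),\qquad[u,w]=uw-wu,\qquad{}^fw=fw-({}^fw)(f-1).
$$

The Leibniz rule gives $(de-ed)(f)=[d,e]_0(f)f$, whence the claim about the commutator. Next, we have $d(u\cdot w)=d(u)\cdot w+u\cdot d(w)$ for $u\in U$ and $w\in L$, as is checked for $u\in L$ and $u\in F$. Hence $d\hat e-\hat ed$ is $U$-linear. It restricts to $[d_+,e_+]$ on $L$, and it sends $f-1$ to $[d,e]_0(f)$ because $d(f-1)=d_0(f)(f-1)+d_0(f)$.
\end{proof}

\subsection{The filtration and the Johnson homomorphisms}

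\begin{theorem}\label{th:kernels}
Let $h\in\cH$ and $k\geq1$. Then $h$ acts trivially on $\pi/\Gamma_k\A$ if and only if it acts trivially on $\A/\Gamma_{k+1}\A$.
\end{theorem}

\begin{proof}
Assume that $h$ is trivial on $\pi/\Gamma_k\A$. Then $a\mapsto[h(a)a^{-1}]_k$ defines a homomorphism $\phi:\bA\to\Lie_k(\bA)$. It is $F$-equivariant, since $\gamma$ and $h(\gamma)$ have the same conjugation action on $\A/\Gamma_{k+1}\A$ for every $\gamma\in\pi$. As $h(\zeta)=\zeta$, we get
$$
\sum_i(1-x_i^{-1})\cdot\phi(a_i)=0\quad\text{in }\Lie_k(\bA)\subset\bA^{\ot k}.
$$
The $\Z[F]$-module $\bA^{\ot k}$ is free, because $F$ acts freely on its basis of monomials. The $1-x_i^{-1}$ form a right basis of the augmentation ideal of $\Z[F]$. So all the $\phi(a_i)$ vanish, and $h$ is trivial on $\A/\Gamma_{k+1}\A$.

Conversely, assume that $h$ is trivial on $\A/\Gamma_{k+1}\A$, and let $\gamma\in\pi$. From $h({}^\gamma a)={}^{h(\gamma)}h(a)$, we see that conjugation by $h(\gamma)\gamma^{-1}$ is trivial on $\A/\Gamma_{k+1}\A$. This element lies in $\A$, since $F$ acts faithfully on $\bA$. By \eqref{eq:center}, it lies in $\Gamma_k\A$.
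\end{proof}

Let $\cH_k$ be the common kernel, so that $\cH_1=\cT$. The $\cH_k$ have trivial intersection, since the $\Gamma_k\A$ do.

View $h\in\cH_k$ as an operator on $\Q[\pi]$. By the two descriptions of $\cH_k$, the operator $h-1$ maps $\pi$ into $J^k$ and $\A$ into $J^{k+1}$. The rule
$$
(h-1)(uv)=(h-1)(u)\,h(v)+u\,(h-1)(v)
$$
then shows that $(h-1)J^n\subset J^{n+k}$ for all $n\geq0$, and that $h-1$ induces a derivation $\tau_k(h)$ of $U$ of degree $k$. By \eqref{eq:dim}, it corresponds to the pair
$$
d_0([\gamma])=[h(\gamma)\gamma^{-1}]_k,\qquad d_+([u]_n)=[h(u)u^{-1}]_{n+k}\qquad(\gamma\in\pi,\ u\in\Gamma_n\A).
$$
This is an integral derivation, and it is special. The map $\tau_k$ is the \emph{$k$-th Johnson homomorphism}.

\begin{theorem}\label{th:tau}
The map $\tau_k$ is a homomorphism with kernel $\cH_{k+1}$. For $h\in\cH_k$ and $h'\in\cH_l$, we have $[h,h']\in\cH_{k+l}$ and $\tau_{k+l}([h,h'])=[\tau_k(h),\tau_l(h')]$.
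\end{theorem}

\begin{proof}
Additivity follows from $hh'-1=(h-1)+(h'-1)+(h-1)(h'-1)$, and the kernel is given by the formulas for $d_0$ and $d_+$. By \eqref{eq:comm}, applied to operators, $[h,h']-1$ raises the filtration by $k+l$ and induces $[\tau_k(h),\tau_l(h')]$. Finally, $[h,h']\in\cH_{k+l}$ by \eqref{eq:dim}.
\end{proof}

Since the target of $\tau_k$ is torsion-free, each $\cT/\cH_k$ is torsion-free and nilpotent. This completes the proof of Theorem \ref{main1}.

\section{The pairing dual to the boundary element}\label{sec:duality}

In this section, we construct the pairing $\rho$, describe special derivations with it, and compare it with the intersection operations.

\subsection{Existence and uniqueness}

Let $u\mapsto\ol u$ be the anti-automorphism of $U$ such that $\ol f=f^{-1}$ for $f\in F$ and $\ol w=-w$ for $w\in L$. By a \emph{Fox pairing} we mean a bilinear map $\rho:I\times I\to U$ such that
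$$
\rho(uy,y'u')=u\,\rho(y,y')\,u'\qquad(y,y'\in I,\ u,u'\in U).
$$

\begin{proposition}\label{prop:rho}
A Fox pairing that vanishes on $I\times\{z\}$ is zero. There is a unique Fox pairing $\rho$ with $\rho(y,z)=y$ for all $y\in I$. It has degree $-1$, and satisfies
\begin{align}
\rho(z,y)&=y,\label{eq:unit}\\
\rho(y,y')&=-\ol{\rho(\ol{y'},\ol y)},\label{eq:skew}\\
d\rho(y,y')&=\rho(dy,y')+\rho(y,dy')\quad\text{for every special derivation $d$.}\label{eq:natural}
\end{align}
\end{proposition}

\begin{proof}
For $1\leq i\leq g$, set
$$
r_i:=1-x_i^{-1},\quad l_i:=a_i,\qquad r_{g+i}:=-x_i^{-1}a_i,\quad l_{g+i}:=x_i-1.
$$
In the algebra $U$, we have
$$
z=\sum_{i=1}^g(a_i-x_i^{-1}a_ix_i)=\sum_{j=1}^{2g}r_jl_j.
$$
We know that $(l_j)$ is a left basis of $I$. Moreover, $(r_j)$ is a right basis, since $r_i=(x_i-1)x_i^{-1}$ and $r_{g+i}=r_ia_i-a_i$.

If a Fox pairing $\rho'$ vanishes on $I\times\{z\}$, then $\sum_j\rho'(y,r_j)l_j=0$. So $\rho'(y,r_j)=0$ for all $y$ and $j$, and $\rho'=0$. Now define
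$$
\rho\Big(\sum_ju_jl_j,\ \sum_jr_jv_j\Big):=\sum_ju_jv_j\qquad(u_j,v_j\in U).
$$
This Fox pairing satisfies $\rho(y,z)=y=\rho(z,y)$. It has degree $-1$ because $|r_j|+|l_j|=1$. For each of \eqref{eq:skew} and \eqref{eq:natural}, the difference of the two sides is a Fox pairing that vanishes for $y'=z$. Hence it is zero.
\end{proof}

\subsection{Special derivations}

Consider the map
$$
\Phi:I\ot_UL\longrightarrow\Hom_U(I,L),\qquad\Phi(y\ot w):=\rho(-,y)\cdot w.
$$
By Lemma \ref{lem:der}, we may regard $\Phi(\kappa)$ as a derivation of degree $k$ whenever $\kappa$ has degree $k+1\geq2$. Let $K$ be the kernel of the action map $I\ot_UL\to L$, $y\ot w\mapsto y\cdot w$.

\begin{proposition}\label{prop:Phi}
The map $\Phi$ restricts to an isomorphism $K_{k+1}\to\Der_k^\zeta(F\ltimes L)$ for all $k\geq1$. For a special derivation $d$, and for $y\ot w$ homogeneous of degree at least $2$, we have
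\begin{equation}\label{eq:Phi}
[d,\Phi(y\ot w)]=\Phi(dy\ot w+y\ot dw).
\end{equation}
\end{proposition}

\begin{proof}
The map $\Phi$ is bijective, since $\Phi(\sum_jr_j\ot w_j)$ sends $l_j$ to $w_j$. By \eqref{eq:unit}, $\Phi(y\ot w)$ sends $z$ to $y\cdot w$. This proves the first claim. By Lemma \ref{lem:der} and \eqref{eq:natural}, the left side of \eqref{eq:Phi} sends $y'\in I$ to
\[
d\big(\rho(y',y)\cdot w\big)-\rho(dy',y)\cdot w=\rho(y',dy)\cdot w+\rho(y',y)\cdot dw.\qedhere
\]
\end{proof}

\subsection{The intersection operations}\label{subsec:intersection}

Let $\eta:\Q[\pi]\times\Q[\pi]\to\Q[\pi]$ be Turaev's homotopy intersection form \cite{Turaev,MT13}, and let $I_\pi$ be the augmentation ideal of $\Q[\pi]$. We use two standard properties of $\eta$:
\begin{enumerate}
\item[(i)] it vanishes if one argument is $1$, and on $I_\pi\times I_\pi$ it is left $\Q[\pi]$-linear in the first argument and right $\Q[\pi]$-linear in the second one;
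\item[(ii)] $\eta(\gamma,\zeta)=\gamma-1$ for all $\gamma\in\pi$.
\end{enumerate}
Filter $I_\pi$ by $I_\pi^{(p)}:=I_\pi\cap J^p$, so that its associated graded is $I$. We agree that $J^n=\Q[\pi]$ for $n\leq0$.

\begin{proposition}\label{prop:eta}
We have $\eta(I_\pi^{(p)},I_\pi^{(q)})\subset J^{p+q-1}$ for all $p,q\geq0$, and the induced pairing $I\times I\to U$ of degree $-1$ is $\rho$.
\end{proposition}

\begin{proof}
By (i), the inclusion holds with $p+q-2$ in place of $p+q-1$. So $\eta$ induces a Fox pairing of degree $-2$ on $I$. By (ii), we have $\eta(y,\zeta-1)=y$ for all $y\in I_\pi$. Thus the induced pairing vanishes on $I\times\{z\}$, and it is zero by Proposition \ref{prop:rho}. This is the desired inclusion. Therefore $\eta$ induces a Fox pairing of degree $-1$. It sends $(y,z)$ to $y$, so it equals $\rho$.
\end{proof}

The operations of \cite[Appendix A]{HM24} are defined as follows. Let $f\in F$ be the class of $\gamma\in\pi$, and let $c,c'\in\bA$ be the classes of $u,u'\in\A$. Then $\langle f,c\rangle\in\Q[F]$ is $\eta(\gamma,u)$ modulo $J$, and $\Psi(c,c')\in\Q[F]\ot\bA^\Q$ is $\eta(u,u')$ modulo $J^2$, where $\Q[F]\ot\bA^\Q$ is identified with $J/J^2=U_1$ by multiplication. Hence Proposition \ref{prop:eta} gives
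\begin{equation}\label{eq:ops}
\rho(f-1,c)=\langle f,c\rangle,\qquad\rho(c,c')=\Psi(c,c')^\ell\,\Psi(c,c')^r.
\end{equation}
Lastly, if $\langle f,c\rangle=\sum_{x\in F}n_xx$, then $\Theta(f,c):=\sum_xn_x\,x^{-1}f\ot x$. All three operations are extended linearly.

\section{The Lie algebra of trees with beads}\label{sec:trees}

In this section, we prove Theorem \ref{main2}.

\subsection{Trees as an invariant form}\label{subsec:trees}

The \emph{trees} considered here have univalent vertices, called \emph{leaves}, and trivalent vertices, called \emph{nodes}. Edges are oriented and nodes are cyclically ordered. Leaves are colored by $\bA^\Q$, and edges may carry \emph{beads} colored by $\Q[F]$. A tree with $k+1$ leaves has degree $k$.

The space $\cD$ is spanned by trees, modulo the AS and IHX relations, multilinearity in the colors, and the following moves on beads colored by $F$:
\begin{itemize}
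\item a bead $1$ can be erased, and consecutive beads $f,f'$ merge into $ff'$;
\item reversing an edge inverts its beads;
\item a bead entering a node can be replaced by one copy on each of the two edges leaving it;
\item a bead $f$ heading for a leaf $c$ can be erased, if $c$ is changed to ${}^fc$.
\end{itemize}
By multilinearity, we may always assume that beads are colored by $F$.

Cutting a tree at a point of an edge produces two rooted trees. Each of them is read as an element of $L$. A node stands for the bracket of its two outer branches, in the order fixed by its cyclic order. A bead $f$ stands for the action of $f$ or of $f^{-1}$, according to whether its edge points away from the root or towards it. Conversely, joining roots defines a symmetric bilinear map $(-|-):L\times L\to\cD$ such that
\begin{equation}\label{eq:inv}
([u,v]\,|\,w)=(u\,|\,[v,w]),\qquad({}^fu\,|\,{}^fw)=(u\,|\,w).
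\end{equation}

This is the \emph{universal} symmetric bilinear map satisfying \eqref{eq:inv}. Indeed, any such map can be evaluated on the two halves of a tree. The result does not depend on the cut, since \eqref{eq:inv} moves the cut across nodes and beads. It respects each relation of $\cD$, since cutting next to a suitable leaf turns this relation into an identity in $L$. Note that \eqref{eq:inv} implies
\begin{equation}\label{eq:adj}
(u\cdot v\,|\,w)=(v\,|\,\ol u\cdot w)\qquad(u\in U,\ v,w\in L).
\end{equation}

\subsection{The isomorphism}

For $u,v,w\in L$ and $f\in F$, the equalities $[u,v]=uv-vu$ and ${}^fu=uf^{-1}+(1-f^{-1})({}^fu)$ give the following rules in $I\ot_UL$:
\begin{align}
[u,v]\ot w&=u\ot[v,w]+v\ot[w,u],\label{eq:node}\\
{}^fu\ot w&=u\ot{}^{f^{-1}}w+(1-f^{-1})\ot[{}^fu,w].\label{eq:bead}
\end{align}
By \eqref{eq:node}, the sum $[u,v]\ot w+w\ot[u,v]$ is cyclically symmetric in $u,v,w$. By \eqref{eq:bead}, the difference ${}^fu\ot{}^fw-u\ot w$ is antisymmetric in $u,w$. So the universal property provides a linear map
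$$
\xi:\cD\longrightarrow K,\qquad\xi(u\,|\,w):=u\ot w+w\ot u.
$$
In the other direction, by \eqref{eq:adj}, every $U$-linear map $\phi:I\to L$ defines a linear map
$$
\iota_\phi:I\ot_UL\longrightarrow\cD,\qquad\iota_\phi(y\ot w):=-(\phi(\ol y)\,|\,w),
$$
and we have
\begin{equation}\label{eq:iota}
\iota_\phi\,\xi(u\,|\,w)=(\phi(u)\,|\,w)+(u\,|\,\phi(w)).
\end{equation}

\begin{theorem}\label{th:iso}
For all $k\geq1$, the map $\Phi\xi:\cD_k\to\Der_k^\zeta(F\ltimes L)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Phi}, we have to show that $\xi:\cD_k\to K_{k+1}$ is bijective.

Let $\nu:I\to L$ be the $U$-linear map with $\nu(a_i)=a_i$ and $\nu(x_i-1)=0$. As in Lemma \ref{lem:der}, it restricts to an $F$-equivariant derivation of $L$, so it acts on $L_n$ as multiplication by $n$. By \eqref{eq:iota}, $\iota_\nu\xi$ is multiplication by $k+1$ on $\cD_k$. Hence $\xi$ is injective.

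Let $\kappa\in K_{k+1}$. It is a combination of terms $a_i\ot w$ with $w\in L_k$, and of terms $(1-x_i^{-1})\ot w'$ with $w'\in L_{k+1}=[\bA^\Q,L_k]$. Applying \eqref{eq:bead} to the latter, we can write
$$
\kappa=\sum_jc_j\ot w_j,\qquad\text{where }c_j\in\bA^\Q,\ w_j\in L_k,\ \sum_j[c_j,w_j]=0.
$$
For homogeneous $u,v\in L$, set $\omega(u,v):=|v|\,u\ot v-|u|\,v\ot u\in I\ot_UL$. By \eqref{eq:node},
$$
\omega([u,v],w)=|w|\big(u\ot[v,w]+v\ot[w,u]+w\ot[u,v]\big)-(|u|+|v|+|w|)\,w\ot[u,v],
$$
and the cyclic sum of this expression is zero. So $\omega$ is a $2$-cocycle of $L$ with trivial coefficients. Central extensions of a free Lie algebra split, so $\omega(u,v)$ is a linear function of $[u,v]$. Therefore
$$
0=\sum_j\omega(c_j,w_j)=k\kappa-\sum_jw_j\ot c_j,
$$
which means that $\sum_j\xi(c_j\,|\,w_j)=(k+1)\kappa$. Hence $\xi$ is onto.
\end{proof}

\subsection{The bracket}

We transport the Lie bracket to $\cD$ by $\Phi\xi$. To state the resulting formula, let $D$ be a tree. For a leaf $s$, let $c_s$ be its color and let $W_s\in L$ be the rest of the tree, so that $D=(c_s\,|\,W_s)$. For a bead $b$ of color $f_b$, let $P_b,Q_b\in L$ be the halves lying before and after $b$, so that $D=(P_b\,|\,{}^{f_b}Q_b)$. Put $W_b:=[{}^{f_b}Q_b,P_b]$.

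Let $E$ be another tree, and let $t$ be a leaf of $E$. The \emph{branching} at $(s,t)$ and the \emph{grafting} at $(b,t)$ are
\begin{align*}
D\overset{s,t}{\vee}E&:=\big(W_s\ \big|\ \Psi(c_s,c_t)^\ell\cdot[W_t,\Psi(c_s,c_t)^r]\big),\\
D\overset{b,t}{\bot}E&:=\big(P_b\ \big|\ \Theta(f_b,c_t)^r\cdot[W_t,\Theta(f_b,c_t)^\ell\cdot Q_b]\big).
\end{align*}
These are the operations drawn in \cite[\S9.2]{HM24}. The first one joins $s$ and $t$ at a new node, which has a bead on the side of $D$ and a new leaf. The second one attaches $t$ in the middle of $b$, which is split into two beads. By the definition of $\Theta$ and \eqref{eq:inv},
\begin{equation}\label{eq:graft}
D\overset{b,t}{\bot}E=\big(P_b\ \big|\ [\langle f_b,c_t\rangle\cdot W_t,{}^{f_b}Q_b]\big)=\big(W_b\ \big|\ \langle f_b,c_t\rangle\cdot W_t\big).
\end{equation}

\begin{lemma}\label{lem:expand}
We have $\xi(D)=\sum_sc_s\ot W_s+\sum_b(1-f_b^{-1})\ot W_b$, where $s$ runs over the leaves and $b$ over the beads of $D$.
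\end{lemma}

\begin{proof}
Reversing an edge does not change the right side, since
$$
(1-f)\ot[{}^{f^{-1}}P,Q]=(1-f^{-1})\ot[{}^fQ,P].
$$
So we may assume that all edges point away from a leaf $s_0$. We have $\xi(D)=c_{s_0}\ot W_{s_0}+W_{s_0}\ot c_{s_0}$, where the second term is the tensor (outer half) $\ot$ (inner half) for the cut next to $s_0$. Move the cut outwards. At a node, \eqref{eq:node} replaces this tensor by those of the two next cuts. At a bead $b$, \eqref{eq:bead} replaces it by that of the next cut, plus $(1-f_b^{-1})\ot W_b$. The process stops at the leaves $s\neq s_0$, with the terms $c_s\ot W_s$.
\end{proof}

\begin{theorem}\label{th:bracket}
For any trees $D$ and $E$, we have
$$
[D,E]=\sum_{s,t}D\overset{s,t}{\vee}E-\sum_{b,t}D\overset{b,t}{\bot}E+\sum_{b',s}E\overset{b',s}{\bot}D,
$$
where $s$ and $b$ run over the leaves and beads of $D$, and $t$ and $b'$ over those of $E$.
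\end{theorem}

\begin{proof}
Let $d:=\Phi\xi(D)$, and write $E=(u\,|\,v)$. By \eqref{eq:Phi},
$$
[d,\Phi\xi(E)]=\Phi\xi\big((du\,|\,v)+(u\,|\,dv)\big).
$$
So \eqref{eq:iota} gives $[D,E]=\iota_{\hat d}\,\xi(E)=B(\xi(D),\xi(E))$, where $B$ is the bilinear map
$$
B(y\ot w,y'\ot w'):=-\big(\rho(\ol{y'},y)\cdot w\ \big|\ w'\big)=\big(w\ \big|\ \rho(\ol y,y')\cdot w'\big).
$$
The last equality follows from \eqref{eq:skew} and \eqref{eq:adj}, and it shows that $B$ is antisymmetric. Now expand $\xi(D)$ and $\xi(E)$ by Lemma \ref{lem:expand}, and use \eqref{eq:ops} and \eqref{eq:graft}.
\begin{itemize}
\item Two leaves $s,t$ contribute $-(W_s\,|\,\rho(c_s,c_t)\cdot W_t)=D\overset{s,t}{\vee}E$.
\item A bead $b$ and a leaf $t$ contribute $(W_b\,|\,\rho(1-f_b,c_t)\cdot W_t)=-D\overset{b,t}{\bot}E$.
\item By antisymmetry, a leaf $s$ and a bead $b'$ contribute $E\overset{b',s}{\bot}D$.
\item Two beads contribute $0$, since $\rho$ has degree $-1$.\qedhere
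\end{itemize}
\end{proof}

\begin{remark}
By Lemma \ref{lem:expand} and \eqref{eq:ops}, the $1$-cocycle underlying $\Phi\xi(D)$ is $f\mapsto\sum_s\langle f,c_s\rangle\cdot W_s$. Thus $\Phi\xi$ is the same isomorphism as in \cite[\S9.2]{HM24}.
\end{remark}

\section{Applications}\label{sec:applications}

In this section, we prove Theorem \ref{main3}, using only Section \ref{sec:filtration}. We end with a comment on special expansions.

\subsection{Infiniteness in genus at least two}

\begin{theorem}\label{th:infinite}
Let $g\geq2$. There is a free subgroup $\cL\leq\cT$ of countably infinite rank such that
$$
\Gamma_k\cL=\cL\cap\Gamma_k\cT=\cL\cap\cH_k\qquad\text{for all }k\geq1.
$$
\end{theorem}

\begin{proof}
Let $\ol\pi:=\pi_1(\partial V,\star)$, which is the quotient of $\pi$ by the normal closure of $\zeta$. Let $\B:=\ker(\ol\pi\to F)$, which is the image of $\A$. The countable group $\B$ is free, being the fundamental group of a non-compact covering surface of $\partial V$. It has infinite rank. Indeed, killing all generators except $\alpha_1$ and $\beta_2$ kills $\zeta$, and maps $\B$ onto the free group with basis $(\beta_2^n\alpha_1\beta_2^{-n})_{n\in\Z}$.

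Every inner automorphism of $\ol\pi$ is induced by an element of $\cH$. To see this, drag $\mathbb{D}$ along a loop by an isotopy of $\partial V$ that brings it back identically to its position, and extend the isotopy to $V$ by means of a collar. Choosing such an element for each member of a basis of $\B$, we obtain a homomorphism $\sigma:\B\to\cH$ such that $\sigma(b)$ acts on $\ol\pi$ as conjugation by $b$, for all $b\in\B$. This conjugation is trivial on $F=\ol\pi/\B$, so $\sigma(\B)\subset\cT$.

If $\sigma(b)\in\cH_k$, then $\sigma(b)$ acts trivially on $\A/\Gamma_{k+1}\A$, hence on its quotient $\B/\Gamma_{k+1}\B$. So $b\in\Gamma_k\B$ by \eqref{eq:center}. Since $\Gamma_k\cT\subset\cH_k$ by Theorem \ref{th:tau}, we obtain
$$
\Gamma_k\B\subset\sigma^{-1}(\Gamma_k\cT)\subset\sigma^{-1}(\cH_k)\subset\Gamma_k\B.
$$
These inclusions are therefore equalities. In particular, $\ker\sigma\subset\bigcap_k\Gamma_k\B=\{1\}$, and we can take $\cL:=\sigma(\B)$.
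\end{proof}

Thus $\Gamma_k\cL/\Gamma_{k+1}\cL$, which is free abelian of infinite rank, embeds into $\Gamma_k\cT/\Gamma_{k+1}\cT$ and into $\cH_k/\cH_{k+1}$, compatibly with the brackets. This proves Theorem \ref{main3}.

\subsection{Special expansions}

The ``infinitesimal'' action of $\cT$ studied in \cite[\S7]{HM24} is not needed above, but it is easily recovered in our setting. The degree-completion $\widehat U$ is a complete Hopf algebra in which the $x_i$ are group-like and the $a_i$ are primitive. Its primitive part is $\widehat L$. By Lemma \ref{lem:der}, the derivations of $F\ltimes L$ are the derivations of $U$ of positive degree that are also coderivations.

An \emph{expansion} is an isomorphism $\theta$ of complete Hopf algebras, from the $J$-adic completion of $\Q[\pi]$ to $\widehat U$, whose associated graded is the identity. An example is $\alpha_i\mapsto\exp(a_i)$, $\beta_i\mapsto x_i$. An expansion is \emph{special} if $\log\theta(\zeta)=z$. Suppose that $\log\theta(\zeta)-z$ starts with $w\in L_{k+1}$, where $k\geq1$. Writing $w=\sum_j[c_j,w_j]$ with $c_j\in\bA^\Q$, the derivation $d:=\Phi(\sum_jc_j\ot w_j)$ has degree $k$ and sends $z$ to $w$. So $\exp(-d)\circ\theta$ is an expansion whose error has degree at least $k+2$. In the limit, we get a special expansion.

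Given a special expansion $\theta$, one sets $\varrho^\theta(h):=\log(\theta h\theta^{-1})$ for $h\in\cT$, as in \cite[\S12]{HM18}. This is the logarithm of a Hopf automorphism that fixes $z$ and is the identity on the associated graded. Hence it is a series of special derivations, and it starts with $\tau_k(h)$ if $h\in\cH_k$. The map $\varrho^\theta$ is a homomorphism for the Baker--Campbell--Hausdorff product, and it is injective since $\bigcap_k\cH_k=\{1\}$.

\end{document}
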